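\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem*{theoreme}{Théorème}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Entire Grauert Tubes beyond Biquotient Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

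\begin{document}
\maketitle

\begin{abstract}
By lengthening the fibres of circle bundles over complex Grassmannians, we obtain closed simply connected Riemannian manifolds whose Grauert tubes are entire, but which are not isometric, even locally, to quotients of Lie groups with bi-invariant metrics. In this family we determine exactly when each of the two properties holds. The smallest example is $SU(5)/(SU(2)\times SU(3))$.
\end{abstract}

\section*{Version française abrégée}

Soient $2\le k<n$ et $M=SU(n+k)/(SU(k)\times SU(n))$. Cette variété est un fibré en cercles sur une grassmannienne complexe. Notons $g_t$ la métrique obtenue en multipliant par $t>0$ la métrique homogène normale le long des fibres.

\begin{theoreme}
Le tube de Grauert de $(M,g_t)$ est entier si et seulement si $t\le 2n/(n+k)$. La variété $(M,g_t)$ est la base d'une submersion riemannienne issue d'un groupe de Lie à métrique bi-invariante si et seulement si $t\le 1$.
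\end{theoreme}

Pour la seconde assertion, l'application d'holonomie permet de remplacer le groupe par un espace de Hilbert.

\section{Introduction}

Let $(M,g)$ be a closed real analytic Riemannian manifold. A complex structure on $TM$ is called \emph{adapted} if, for every geodesic $\gamma$, the map
\[
\C\longrightarrow TM,\qquad x+iy\longmapsto y\,\gamma'(x),
\]
is holomorphic. Such a structure always exists near the zero section, by the work of Guillemin--Stenzel \cite{GS} and Lempert--Sz\H{o}ke \cite{LS,S1}. When it exists on all of $TM$, one says that $M$ has an \emph{entire Grauert tube}. This forces the sectional curvature to be nonnegative \cite{LS}, and is in fact a far more rigid condition.

Sz\H{o}ke showed that compact symmetric spaces and compact normal homogeneous spaces have entire tubes \cite{S1,S2}. Aguilar \cite{A} showed that the property passes to quotients by free isometric actions. This gives the \emph{biquotient metrics}: one takes a Lie group with a bi-invariant metric, possibly with a Euclidean factor, and divides by a group of isometries. Totaro \cite{T} pointed out that all known entire tubes arise in this way; see also \cite{C}. Classifications in special cases, for surfaces of revolution \cite{S1} and for left invariant metrics on $SU(2)$ \cite{ABI}, give no others. To our knowledge it has remained open whether any others exist.

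We show here that they do. Let $2\le k<n$, and consider the circle bundle
\[
M_{k,n}=SU(n+k)/\bigl(SU(k)\times SU(n)\bigr)\longrightarrow \mathrm{Gr}_k(\C^{n+k}).
\]
Let $g_t$ be the normal homogeneous metric, multiplied by $t$ along the fibres. We prove that the tube of $g_t$ is entire exactly when $t\le 2n/(n+k)$, whereas $g_t$ is a biquotient metric exactly when $t\le1$.

The first bound comes from a Jacobian computation in the complexified homogeneous space. For the second, one has to exclude all Lie groups at once. We use the holonomy map to replace the unknown group by a flat Hilbert space of connections, following Terng and Thorbergsson \cite{TT}. Lebedeva, Petrunin and Zolotov \cite{LPZ} have used the same passage to derive metric inequalities for biquotients. In Hilbert space, the spectral measures of the shape operators of a fibre can be read off from the base. From them we construct $nk$ unit vectors whose inner products are inconsistent if $t>1$.

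\section{Complexifications of stretched homogeneous metrics}

\subsection{General Construction}

Let $G$ be a compact connected Lie group with a bi-invariant metric $\la\cdot,\cdot\ra$, let $H$ be a closed connected subgroup, and put $\fm=\fh^\perp$. Assume that $Z\in\fm$ is a unit vector fixed by $H$. For $t>0$, let $g_t$ be the invariant metric on $M=G/H$ obtained from $\la\cdot,\cdot\ra|_\fm$ by multiplying it by $t$ on $\R Z$ and keeping it on the orthogonal complement. Put $\sigma=1-1/t$.

Identify $TM$ with $T^*M$ by $g_t$, and $T^*M$ with $G\times_H\fm$ by $\la\cdot,\cdot\ra$. The function $\mu[a,\xi]=\la\xi,Z\ra$ generates the right action of $\exp(\R Z)$, which preserves $g_1$. The Hamiltonian of $g_t$ is $\frac12|\xi|^2-\frac12\sigma\mu^2$, and its two terms Poisson commute. Hence the geodesic with initial condition $v=[a,\xi]$ is
\begin{equation}\label{eq:geod}
\gamma_v(s)=a\exp(s\xi)\exp\bigl(-s\sigma\la\xi,Z\ra Z\bigr)H .
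\end{equation}
This formula extends $\gamma_v$ to a holomorphic map from $\C$ to $M_\C=G_\C/H_\C$. As in \cite{S2,HI,ABI}, we consider the map
\[
\Psi_t:G\times_H\fm\longrightarrow M_\C,\qquad \Psi_t(v)=\gamma_v(i).
\]
For every geodesic $\gamma$ it satisfies
\begin{equation}\label{eq:leaf}
\Psi_t\bigl(y\,\gamma'(x)\bigr)=\gamma(x+iy).
\end{equation}
By Mostow's decomposition \cite{M} (see also \cite{S2}), the map $\Psi_1[a,\xi]=a\exp(i\xi)H_\C$ is a diffeomorphism. We use it to view $\mu$ as a function on $M_\C$.

For $\xi\in\fm$, the operator $D=i\ad\xi$ is Hermitian on $\fg_\C$. Real even functions of $D$ preserve $\fg$, and real odd functions of $D$ exchange $\fg$ and $i\fg$. In particular $T_\xi=D\coth D$ is a symmetric operator on $\fg$. It satisfies $T_\xi\ge1$ and is the identity on the centralizer of $\xi$. Define an $H$-invariant function on $\fm$ by
\begin{equation}\label{eq:beta}
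\beta(\xi)=\min_{W\in Z+\fh}\la T_\xi W,W\ra .
\end{equation}
The minimizer is characterized by $T_\xi W\perp\fh$. Note that $\beta(0)=1$.

\begin{lem}\label{lem:jac}
The Jacobian determinant of $\Psi_t\circ\Psi_1^{-1}$ at $\Psi_1[a,\xi]$ is a positive multiple of $1-\sigma\beta(\xi)$.
\end{lem}

\begin{proof}
Let $\varphi_r$ be right multiplication by $\exp(irZ)$ on $M_\C$. This is a flow of biholomorphisms; let $V$ be its generator. By \eqref{eq:geod},
\[
\Psi_t\circ\Psi_1^{-1}(z)=\varphi_{-\sigma\mu(z)}(z).
\]
The differential of this map is $d\varphi_r\circ(1-\sigma\,V\otimes d\mu)$, where $r=-\sigma\mu(z)$. So it suffices to show that $d\mu(V)=\beta(\xi)$, and we may take $a=1$.

Let $W$ be the minimizer in \eqref{eq:beta}, and set
\[
\eta=T_\xi W\in\fm,\qquad U=\tanh(D/2)(iW)\in\fg .
\]
After left translation by $\exp(-i\xi)$, the velocity at $r=0$ of the curve $\exp(rU)\exp(i\xi+ir\eta)$ is
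\[
e^{-D}U+\frac{1-e^{-D}}{D}\,i\eta
=\Bigl(e^{-D}\tanh\frac D2+(1-e^{-D})\coth D\Bigr)iW=iW .
\]
This equals $iZ$ modulo $\fh_\C$. Thus the curve $\Psi_1[\exp(rU),\xi+r\eta]$ has velocity $V$. Since $\eta\perp\fh$, we obtain $d\mu(V)=\la\eta,Z\ra=\la\eta,W\ra=\beta(\xi)$.
\end{proof}

\begin{them}\label{thm:crit}
\begin{enumerate}
\item If $\sigma\beta<1$ everywhere on $\fm$, then $(M,g_t)$ has an entire Grauert tube.
\item If $\sigma\beta>1$ somewhere, then it does not.
\end{enumerate}
\end{them}

\begin{proof}
In the first case $\Psi_t$ is a local diffeomorphism, by Lemma \ref{lem:jac}. The pull back of the complex structure of $M_\C$ is adapted, by \eqref{eq:leaf}.

For the second part, suppose that $TM$ has an adapted complex structure. We claim that $\Psi_t$ is holomorphic. Fix a geodesic $\gamma$. A variation of $\gamma$ through geodesics, with Jacobi field $J$, gives a variation of the holomorphic curve $x+iy\mapsto y\gamma'(x)$ through holomorphic curves. Its variation field $\hat J(s)$ is therefore holomorphic in $s\in\C$. So is $d\Psi_t(\hat J(s))$, by \eqref{eq:leaf}.

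Choose Jacobi fields $J_l$ whose values at $0$ form a basis of $T_{\gamma(0)}M$. The zero section is totally real, since the complex structure takes its tangent vectors to vertical ones. So the $\hat J_l(s)$ form a complex basis for all $s$ outside a discrete set. For any $J$ we may thus write $\hat J=\sum h_l\hat J_l$ with $h_l$ meromorphic. For small real $s$ the numbers $h_l(s)$ are real, and so
\[
d\Psi_t(\hat J)=\sum h_l\,d\Psi_t(\hat J_l)
\]
for these $s$. By the identity theorem this holds outside the discrete set. For nonreal $s$ the vectors $\hat J(s)$ exhaust the tangent space of $TM$. Hence $d\Psi_t$ is complex linear at a dense set of points of the curve, and the claim follows by continuity.

The real Jacobian of a holomorphic map does not change sign. As $1-\sigma\beta(0)=1/t>0$, Lemma \ref{lem:jac} gives $\sigma\beta\le1$ everywhere.
\end{proof}

\subsection{Grassmannian Case}\label{sec:gr}

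From now on $1\le k<n$ and $N=n+k$. We take $G=SU(N)$ with $\la U,U'\ra=-\frac12\tr(UU')$, and $H=SU(k)\times SU(n)$. Then $M=M_{k,n}$ is simply connected, of dimension $2nk+1$. We take the unit vector
\[
Z=ic\Bigl(\diag(0_k,I_n)-\frac nN I_N\Bigr),\qquad c=\sqrt{\frac{2N}{nk}} .
\]
Put $\fk=\fh\oplus\R Z$ and $\fp=\fk^\perp$. We identify a complex $n\times k$ matrix $X$ with
$\left(\begin{smallmatrix}0&-X^*\\ X&0\end{smallmatrix}\right)\in\fp$.
From here on, $iX$ denotes the element of $\fp$ corresponding to the matrix $iX$. With this convention $|X|^2=\tr X^*X$ and $[Z,X]=c\,iX$.

\begin{lem}\label{lem:sup}
Let $\delta=(n-k)/(2n)$. Then $\beta<1/\delta$ everywhere, and $\sup\beta=1/\delta$.
\end{lem}

\begin{proof}
Use blocks of sizes $k,k,n-k$, and let $X_0=\left(\begin{smallmatrix}I_k\\0\end{smallmatrix}\right)\in\fp$. The centralizer of $X_0$ in $\fk$ consists of the elements of the form $\diag(C,C,C')$. The orthogonal projection of $Z$ onto this centralizer is
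\[
P=Z-\frac{ic}2\diag(-I_k,I_k,0).
\]
We have $\la P,Z\ra=|P|^2=1-c^2k/4=\delta$. In particular $P/\delta\in Z+\fh$.

Let $\xi=X+bZ\in\fm$. After conjugating by $SU(n)$, we may assume that the last $n-k$ rows of $X$ vanish. Since $P$ is scalar on the first $2k$ coordinates and on the last $n-k$, it commutes with $\xi$. Thus $T_\xi P=P$, and
\[
\beta(\xi)\le|P/\delta|^2=1/\delta .
\]
As $0<\delta<1$, the vector $P\in\fk$ is not a multiple of $Z$, so $T_\xi P$ is not orthogonal to $\fh$. Hence $P/\delta$ is not the minimizer, and the inequality is strict.

Now let $W_s$ be the minimizer for $\xi=sX_0$, and let $s\to\infty$. The $W_s$ are bounded, because $|W_s|^2\le\beta(sX_0)<1/\delta$. The eigenvalues of $T_{sX_0}$ on $(\ker\ad X_0)^\perp$ tend to infinity. Therefore any limit point $W$ of the $W_s$ commutes with $X_0$, and
\[
1=\la W,Z\ra=\la W,P\ra\le|W|\sqrt\delta .
\]
It follows that $\liminf\beta(sX_0)\ge1/\delta$.
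\end{proof}

The inequality $\sigma\le\delta$ is equivalent to $t\le 2n/N$. So Theorem \ref{thm:crit} yields

\begin{cor}\label{cor:entire}
The manifold $(M_{k,n},g_t)$ has an entire Grauert tube if and only if $t\le 2n/(n+k)$.
\end{cor}

\begin{rmk}
For $k=1$ these are Berger spheres, and the extreme value of $t$ gives the round metric. The metrics with $1<t\le 2n/(n+1)$ are then biquotient metrics, because the larger group $SO(2N)$ acts on the sphere. This shows why an obstruction for $k\ge2$ must take account of groups other than $G$.
\end{rmk}

\section{An obstruction from Hilbert space}

\subsection{The holonomy map}

A \emph{Riemannian submersion} is a smooth map whose differential takes the orthogonal complement of its kernel isometrically onto the tangent space of the target. We do not require the map to be onto. Call a Riemannian manifold a \emph{Hilbert base} if it receives a Riemannian submersion from a nonempty open subset of a real Hilbert space.

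The following fact is due to Terng and Thorbergsson \cite{TT}; we recall the proof.

\begin{prop}\label{prop:hol}
Let $L$ be a connected Lie group with a bi-invariant Riemannian metric. Any manifold which receives a Riemannian submersion from a nonempty open subset of $L$ is a Hilbert base.
\end{prop}

\begin{proof}
Let $\mathfrak l$ be the Lie algebra of $L$. For a square integrable function $r:[0,1]\to\mathfrak l$, solve $a'=ar$ with $a(0)=1$, and put $\Hol(r)=a(1)$. This map is smooth and onto. After right translation, its differential is
\[
\dot r\longmapsto\int_0^1\Ad_{a(s)}\dot r(s)\,ds .
\]
The adjoint $Y\mapsto\Ad_{a(\cdot)}^{-1}Y$ is an isometric embedding, so $\Hol$ is a Riemannian submersion. Now compose it with the given one.
\end{proof}

We shall use two standard properties of a Riemannian submersion $q$ defined on an open subset of a Hilbert space. First, $|\nabla(f\circ q)|=|\nabla f|\circ q$ for every smooth function $f$. Second, for small horizontal vectors $h$ at $y$,
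\begin{equation}\label{eq:lines}
q(y+h)=\Exp_{q(y)}(dq\,h).
\end{equation}
Indeed, $q$ does not increase distances on a ball. So the horizontal lift of a short minimizing geodesic is minimizing, and hence is a straight segment.

\subsection{Shape operators over the Grassmannian}

Let $k\ge2$, and suppose that $p$ is a Riemannian submersion from an open subset of a Hilbert space to $(M_{k,n},g_t)$. By homogeneity we may assume that $p(0)$ is the base point. Let $q$ be the composition of $p$ with the Riemannian submersion of $M_{k,n}$ onto the symmetric space $B=\mathrm{Gr}_k(\C^N)$. Put $o=q(0)$.

Write the Hilbert space as $\fp\oplus\cV$, where $\cV=\ker dq_0$ and the horizontal space is identified with $T_oB=\fp$. Let $\nu\in\cV$ be the $p$-horizontal lift of $Z/\sqrt t$. It is a unit vector.

The Jacobi operator $R_X=-(\ad X)^2$ of $B$ is given on $\fp$ by
\begin{equation}\label{eq:R}
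R_XY=XX^*Y+YX^*X-2XY^*X .
\end{equation}
Put $\fp_X=\ker(R_X-4)$. Recall that, after translation by $\exp(-sX)$, the differential of $\Exp_o$ at $sX$ is the symmetric operator $\sinh(s\ad X)/(s\ad X)$. On $\fp_X$ it is multiplication by $\sin(2s)/(2s)$.

For $X\in\fp$ define $f_X=\la X,\Exp_o^{-1}\circ\, q\ra$ near $0$. Decompose its Hessian at $0$ as
\[
(\mathrm{Hess}\,f_X)\,v=-S_Xv-A_X^*v,\qquad v\in\cV .
\]
Here $S_X:\cV\to\cV$ is bounded and self-adjoint, $A_X:\fp\to\cV$ is linear, and both depend linearly on $X$. Up to sign, they are the shape operator of the fibre and O'Neill's tensor.

\begin{lem}\label{lem:grad}
For $X,Y\in\fp$ and small $s$,
\[
\nabla f_Y(sX)=Y+s(1-sS_X)^{-1}A_XY .
\]
\end{lem}

\begin{proof}
By \eqref{eq:lines}, $f_Y$ agrees with $\la Y,\cdot\ra$ near $0$ in $\fp$. Hence $\nabla f_Y(sX)=Y+v_0$ for some $v_0\in\cV$.

For $y\in q^{-1}(o)$, the vector $\nabla f_X(y)$ is the horizontal lift of $X$. So $q\bigl(y+s\nabla f_X(y)\bigr)=\Exp_o(sX)$. Differentiate at $y=0$ in a direction $v\in\cV$. We find that $(1-sS_X)v-sA_X^*v$ lies in the kernel of $dq$ at $sX$. It is therefore orthogonal to $Y+v_0$. As $v$ is arbitrary, $(1-sS_X)v_0=sA_XY$.
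\end{proof}

For a nonzero integer $m$ put $\lambda_m=2/(m\pi)$. We need the classical expansions
\begin{equation}\label{eq:series}
\Bigl(\frac{2s}{\sin2s}\Bigr)^2=1+\sum_{m\ne0}\frac{s^2\lambda_m^2}{(1-s\lambda_m)^2},
\qquad
\tan s=\sum_{m\ \mathrm{odd}}\frac{s\lambda_m^2}{1-s\lambda_m}.
\end{equation}
In particular $\sum_{m\ \mathrm{odd}}\lambda_m^2=1$. Let $\Pi_X$ be the spectral projection of $S_X$ for the set $\Lambda=\{\lambda_m: m\text{ odd}\}$, and define
\[
w_X=\Pi_XA_X:\fp_X\longrightarrow\cV .
\]
We denote by $E_{ja}$, for $1\le j\le n$ and $1\le a\le k$, the matrix units in $\fp$.

\begin{lem}\label{lem:w}
\begin{enumerate}
\item The map $w_X$ is a linear isometric embedding.
\item Let $X_r$, $r\in\R$, be an affine line in $\fp$, and suppose that $Y\in\fp_{X_r}$ for all $r$. Then $w_{X_r}Y$ does not depend on $r$.
\item If $E=E_{ja}$, then $iE\in\fp_E$ and $\la w_E(iE),\nu\ra=c\sqrt t/2$.
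\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y\in\fp_X$. Computing the length of the gradient in $B$ gives $|\nabla f_Y(sX)|=(2s/\sin 2s)|Y|$. By Lemma \ref{lem:grad} and \eqref{eq:series},
\[
\bigl|(1-sS_X)^{-1}A_XY\bigr|^2=|Y|^2\sum_{m\neq0}\frac{\lambda_m^2}{(1-s\lambda_m)^2}.
\]
A finite measure of compact support, signed or not, is determined by its moments. Comparing Taylor coefficients, we see that the spectral measure of $S_X$ at the vector $A_XY$ is
\begin{equation}\label{eq:measure}
|Y|^2\sum_{m\ne0}\lambda_m^2\,\delta_{\lambda_m}.
\end{equation}
Its mass on $\Lambda$ is $|Y|^2$, which proves (1).

(2) For a real polynomial $\phi$, the vector $\phi(S_{X_r})A_{X_r}Y$ is a polynomial in $r$. By \eqref{eq:measure} its norm does not depend on $r$, so the vector itself does not. Now let $\phi$ tend to the indicator function of $\Lambda$ in $L^2$ of the measure \eqref{eq:measure}.

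(3) Formula \eqref{eq:R} gives $R_E(iE)=4iE$. The velocity $sE+\varepsilon Z/\sqrt t$ corresponds to $\xi=sE+\varepsilon\sqrt t\,Z$ in \eqref{eq:geod}. Applying \eqref{eq:lines} to $p$, we get
\[
q(sE+\varepsilon\nu)=\exp\bigl(sE+\varepsilon\sqrt t\,Z\bigr)\cdot o .
\]
After translation by $\exp(-sE)$, the derivative at $\varepsilon=0$ is
\[
\sqrt t\,\frac{1-\cosh(s\ad E)}{s\ad E}\,Z=c\sqrt t\,\frac{1-\cos2s}{4s}\,iE .
\]
The differential of $\Exp_o^{-1}$ multiplies this by $2s/\sin2s$. Together with Lemma \ref{lem:grad}, this gives
\[
s\,\bigl\la(1-sS_E)^{-1}A_E(iE),\nu\bigr\ra=\la\nabla f_{iE}(sE),\nu\ra=\frac{c\sqrt t}2\tan s .
\]
By \eqref{eq:series}, the signed spectral measure of $S_E$ for the pair $A_E(iE),\nu$ is $\frac12c\sqrt t\sum_{m\ \mathrm{odd}}\lambda_m^2\delta_{\lambda_m}$. Its mass on $\Lambda$ is $c\sqrt t/2$.
\end{proof}

Consider the unit vectors $u_{ja}=w_{E_{ja}}(iE_{ja})$. The next lemma is where $k\ge 2$ is needed.

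\begin{lem}\label{lem:gram}
We have $\bigl|\sum_{j,a}u_{ja}\bigr|^2\le nk(n+k)/2$.
\end{lem}

\begin{proof}
First work in the upper left $2\times2$ block. If $X$ and $F$ are real symmetric matrices supported there, then \eqref{eq:R} reads
\[
R_X(iF)=i(X^2F+FX^2+2XFX).
\]
Thus $iF\in\fp_X$ whenever $XF+FX=2F$.

Put $I=E_{11}+E_{22}$. Lemma \ref{lem:w}(2), applied to the line $E_{11}+rE_{22}$ and $F=E_{11}$, gives $u_{11}=w_I(iE_{11})$. Likewise $u_{22}=w_I(iE_{22})$. By Lemma \ref{lem:w}(1), $u_{11}\perp u_{22}$.

Next apply Lemma \ref{lem:w}(2) to the line $I+r(E_{12}+E_{21})$ and $F=E_{11}-E_{22}$. With $Q=E_{11}+E_{12}+E_{21}+E_{22}$, we obtain
\[
u_{11}-u_{22}=w_Q\bigl(i(E_{11}-E_{22})\bigr).
\]
Formula \eqref{eq:R} is equivariant under permutations of rows and of columns. So we may repeat the argument with the two columns exchanged, which leaves $Q$ fixed. This gives $u_{12}\perp u_{21}$ and
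\[
u_{12}-u_{21}=w_Q\bigl(i(E_{12}-E_{21})\bigr).
\]

Set
\[
\rho=\la u_{11},u_{12}\ra+\la u_{21},u_{22}\ra,\qquad
\rho'=\la u_{11},u_{21}\ra+\la u_{12},u_{22}\ra .
\]
Since $w_Q$ is isometric,
\[
\rho-\rho'=\la u_{11}-u_{22},\,u_{12}-u_{21}\ra=0 .
\]
By the Cauchy--Schwarz inequality,
\[
\rho+\rho'=\la u_{11}+u_{22},\,u_{12}+u_{21}\ra\le2 .
\]
Hence $\rho\le1$ and $\rho'\le1$.

The same holds for any two rows and any two columns. So two of the $u_{ja}$ in different rows and different columns are orthogonal. Averaging over all $2\times2$ blocks, the mean inner product of two distinct $u_{ja}$ in a common row is at most $\frac12$, and similarly for a common column. Therefore
\[
\Bigl|\sum u_{ja}\Bigr|^2\le nk\Bigl(1+\frac{k-1}2+\frac{n-1}2\Bigr)=\frac{nk(n+k)}2 .\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{them}\label{thm:main}
Let $2\le k<n$ and $t>0$. The following conditions on $(M_{k,n},g_t)$ are equivalent:
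\begin{enumerate}
\item it is isometric to the quotient of a connected Lie group with a bi-invariant metric by a closed group of isometries;
\item it receives a Riemannian submersion from a nonempty open subset of such a Lie group;
\item it is a Hilbert base;
\item $t\le1$.
\end{enumerate}
In particular, for
\[
1<t\le\frac{2n}{n+k},
\]
the manifold $(M_{k,n},g_t)$ has an entire Grauert tube and is nowhere locally isometric to a biquotient.
\end{them}

\begin{proof}
Condition (1) implies (2), since a quotient map is a Riemannian submersion on the union of the principal orbits. Proposition \ref{prop:hol} shows that (2) implies (3).

Assume (3). As $\nu$ is a unit vector, Lemmas \ref{lem:w}(3) and \ref{lem:gram} give
\[
t\,\frac{nk(n+k)}2=\Bigl(nk\,\frac{c\sqrt t}2\Bigr)^2=\Bigl\la\sum u_{ja},\nu\Bigr\ra^2\le\frac{nk(n+k)}2 .
\]
This is (4).

Finally, assume (4). If $t=1$, the metric is the quotient metric of $G/H$. If $t<1$, we use Cheeger's deformation \cite{Ch}. Give $\R$ the metric $\frac t{1-t}\,dr^2$. Then $g_t$ is the metric on the quotient of $G\times\R$ by the closed subgroup $\{(h\exp(rZ),r):h\in H,\ r\in\R\}$. So (1) holds.

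The last assertion follows from Corollary \ref{cor:entire} and the failure of (2).
\end{proof}

\begin{rmk}
\begin{enumerate}
\item The class of Hilbert bases is closed under products, Riemannian coverings and Riemannian submersions. So these metrics cannot be reached by iterating Aguilar's construction either, even if one uses isometries of an intermediate quotient which do not lift to the original group.
\item The theorem concerns metrics. Our examples are homogeneous, so they do not decide whether every closed manifold with an entire Grauert tube is \emph{diffeomorphic} to a biquotient.
\end{enumerate}
\end{rmk}

Taking products gives examples in all higher dimensions.

\begin{prop}
In every dimension $d\ge13$ there is a closed Riemannian manifold with an entire Grauert tube which is nowhere locally isometric to a biquotient. For $d\neq14$ it can be chosen simply connected.
\end{prop}

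\begin{proof}
For $d=13$ take $(M_{2,3},g_t)$ with $1<t\le6/5$. For $d>13$ take its product with a round sphere $S^{d-13}$. The product of the two adapted complex structures is adapted. No open subset of the product is a Hilbert base, since the projection onto $M_{2,3}$ is a Riemannian submersion. The claim now follows from Proposition \ref{prop:hol}.
\end{proof}

\end{document}
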